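\documentclass[a4paper, UKenglish, cleveref, autoref]{lipics-v2021}
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\nlog}{\textbf{NLOG}}
\newcommand{\nspace}{\textbf{NSPACE}}
\newcommand{\ntisp}{\textbf{NTISP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Finite-State Verifiers with a Constant Number of Coins Capture NLOG at Arbitrarily Small Error}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Constant-Coin Verifiers Capture NLOG at Arbitrarily Small Error}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
A finite-state verifier scans its input with one two-way head, reads an untrusted certificate once, and tosses private coins.
Say and Yakary{\i}lmaz proved that a constant number of coins suffices for every language in \nlog, provided that either the error may be close to $1/2$ or running forever is not counted as an error.
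It has remained open whether the error can be made arbitrarily small when running forever does count.
We show that it can.
Every language accepted by a nondeterministic $k$-head automaton has a verifier with $r$ coins, polynomial time, perfect completeness, and error $(2k-1)/2^r$, which is optimal up to a constant factor.
The main obstacle is that no single run of the verifier can count the steps of the simulated automaton.
We overcome it with a step counter that is spread over the coin outcomes and still expires when most of them have been discarded.
Together with the Immerman--Szelepcs\'enyi theorem, this gives certified yes/no answers for log-space machines with nested oracles.
We also determine the power of $O(\log\log n)$ and $O(\log n)$ coins.
The latter capture nondeterministic polynomial time with linear space, and so suffice for SAT.
\end{abstract}

\section{Introduction}\label{sec:intro}

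Private coins make finite automata surprisingly good at checking proofs~\cite{DS92}.
Without coins, a two-way finite automaton that reads a one-way certificate is a nondeterministic finite automaton, and it verifies only regular languages.
A \emph{constant} number of coins already takes it to \nlog, the class of languages accepted by log-space nondeterministic Turing machines (NTMs).

This statement depends on how we count errors, because a false certificate may keep the verifier running forever.
The \emph{weak} error is the probability of accepting a non-member.
The \emph{strong} error is the probability of failing to reject it.
For constant-coin verifiers, the following is known:
\begin{enumerate}
\item With arbitrarily small weak error, they verify exactly \nlog~\cite{SY14}.
\item With strong error below $1/2$, they also verify exactly \nlog~\cite{SY14}. However, the error of this construction tends to $1/2$ as the number of heads needed for the language grows.
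\item With arbitrarily small strong error, they verify the languages of \emph{linear-time} nondeterministic multihead automata~\cite{Gez20,GS22}.
\end{enumerate}

This leaves two questions: \\
(i) \emph{Can every language in \nlog{} be verified with a constant number of coins and arbitrarily small strong error?} \\
(ii) What do finite-state verifiers gain from a slowly growing number of coins?

Question (i) is the problem left open by~\cite{SY14} and pursued in~\cite{Gez20,GS22}.
We answer both questions, with verifiers that accept members with probability one:
\begin{enumerate}
\item[(I)] The answer to (i) is yes. For the languages of $k$-head automata and error $\varepsilon$, the worst-case number of coins required is $\log_2(k/\varepsilon) \pm O(1)$.
\item[(II)] For $2 \le s(n) = O(n)$, nondeterministic space $s(n)$ can be verified with $O(\log s(n))$ coins. This gives exact characterizations for $O(\log\log n)$ and $O(\log n)$ coins.
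\end{enumerate}

The table below holds for every fixed error $\varepsilon \in (0,1)$.
We write $\ntisp(t,s)$ for nondeterministic time $t$ and space $s$ on the same machine.
In the last two rows, exceeding the coin budget on a false certificate is counted as an error (Definition~\ref{def:verify}).
\begin{center}
\begin{tabular}{c|c|c}
Coins & Strong Error, Polynomial Time & Weak Error \\\hline
$O(1)$ & $=\nlog$ (I) & $=\nlog$~\cite{SY14} \\\hline
$O(\log\log n)$ & $=\ntisp(\poly,\polylog)$ (II) & $=\nspace(\polylog)$ (II) \\\hline
$O(\log n)$ & $=\ntisp(\poly,n)$ (II) & $=\nspace(n)$ (II) \\\hline
\end{tabular}
\end{center}

\subsection{Difficulty in Stopping a Dishonest Prover}\label{sec:difficulty}

Let $\mathcal{A}$ be a multihead automaton for graph reachability that guesses a walk from $s$ and accepts on meeting $t$.
The verifier of~\cite{SY14} asks for a run of $\mathcal{A}$, secretly chooses one head, and checks what the certificate says about that head.
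A \emph{finite} false run lies about some head.
Thus, asking for the run many times makes the weak error small.

Now suppose that $t$ is unreachable and that $s$ lies on a cycle.
We meet two problems:
\begin{description}
\item[\textit{\textbf{(A)}}] The certificate can follow the cycle forever without telling a lie. The verifier has only $O(n)$ configurations, whereas honest runs may have length $n^k$, so it cannot tell by itself when to give up.
\item[\textit{\textbf{(B)}}] We may give $\mathcal{A}$ a step counter whose digits are kept by extra heads. The certificate can then lie about one digit only. The coin outcomes that watch this digit reject, and all the others run forever.
\end{description}
Repetition helps with neither problem, since the first repetition never ends.

\paragraph*{Our Idea: Separated Heads \& a Redundant Step Counter}
Our construction resembles Uezato's proof that regular expressions with backreferences and lookaheads capture \nlog~\cite{Uez24}.
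That proof takes a multihead automaton apart and keeps each head in variables of its own.
It also separates two obstacles in log-space simulation.
Infinite walks are cut by a step counter, while negation is handled by nested oracles and the Immerman--Szelepcs\'enyi (I-S) theorem.

In our setting, coin outcomes play the role of variables.
The new ingredient is the step counter, which must keep working when the prover sacrifices some of its digits.
We therefore replace digits by residues.
Each of $m$ coin outcomes counts the steps modulo its own number of size $\Theta(n)$, and these moduli are pairwise coprime.
At each step, the certificate must list the residues that are zero, and \emph{the list must have fewer than $k$ entries}.
An honest prover can comply for $\Omega(n^k)$ steps.
On the other hand, any $k$ residues vanish together within $O(n^k)$ steps, so one of them exposes the list.
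At most $k-1$ of the $m$ outcomes survive, however large $m$ is.

The I-S theorem is not needed for (I) itself.
It enters when the verifier must certify negative answers or handle nested oracles (Section~\ref{sec:oracles}).

\paragraph*{Structure of Paper}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} fixes the models.
Section~\ref{sec:clock} builds the step counter.
Section~\ref{sec:main} proves (I) and applies it to nested oracles.
Section~\ref{sec:more} proves (II).
Section~\ref{sec:conclusion} lists the problems that we leave open.

\section{Related Work}\label{sec:related}

Dwork and Stockmeyer~\cite{DS92} initiated the study of finite-state verifiers, with no bound on the number of coins.
Say and Yakary{\i}lmaz~\cite{SY14} introduced the constant-coin case.
Two ideas that we use are theirs: letting a coin outcome watch one head, and conversely simulating each coin outcome by one head.

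The closest results are those of Gezer~\cite{Gez20} and Gezer and Say~\cite{GS22}.
They lower the strong error by watching, most of the time, a head that cannot be led into a loop.
Such a head acts as a timer, but only for linearly many steps, and \cite{GS22} discusses why the method is hard to extend to all of \nlog.
Later work obtains small strong error by adding a resource.
Gezer and Say~\cite{GS23} add a growing number of public coins.
Gezer~\cite{Gez26} treats debates for \textbf{P}, in which an honest refuter helps to ensure termination.
In contrast, we use a single certificate and a constant total number of coins.

Our moduli are those of G\"odel's $\beta$-function~\cite{God31}.
That any $k$ residues determine a small number is the principle of Chinese remainder codes; see~\cite{GRS00}.
What we add is the rule on the list of zero residues, which turns this redundancy into forced termination.

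Section~\ref{sec:more} compares repeated copies of a configuration by secret fingerprints.
Lipton~\cite{Lip90} and Condon~\cite{Con93} used this technique for verifiers with a logarithmic work tape.
Our verifiers have no work tape.
They keep the secret in the head position, as in~\cite{DS92}, and leave the arithmetic to the prover, whom we check by the method of~(I).
We know of no earlier characterization of finite-state verifiers with logarithmically many coins.

\section{Preliminaries: Verifiers and Multihead Automata}\label{sec:prelim}

An input $w$ of length $n$ is written as ${\vdash}w{\dashv}$ on $N = n+2$ cells.
Heads start on $\vdash$ and never leave these cells.
We write $[m] = \set{1,\ldots,m}$, and logarithms are to base $2$.

\paragraph*{Verifiers}
A \emph{verifier} has a finite control, one input head, and a \emph{certificate}, which is an infinite word over a finite alphabet.
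Each non-halting state is of one of three kinds:
\begin{itemize}
\item A \emph{moving} state inspects the scanned input symbol, changes the state, and moves the head by at most one cell.
\item A \emph{tossing} state chooses between two next states by a fair coin.
\item A \emph{reading} state consumes the next certificate symbol and changes the state accordingly.
\end{itemize}
The halting states are \emph{accept} and \emph{reject}.
A \emph{configuration} consists of a state and a head position.
The certificate is fixed before any coin is tossed.

\begin{definition}\label{def:verify}
A verifier $V$ \emph{verifies} $L$ with $r(n)$ coins, time $t(n)$, and strong error $\varepsilon$ if:
\begin{description}
\item[(V1)] For $w \in L$, there is a certificate on which every run accepts within $t(n)$ steps and $r(n)$ tosses.
\item[(V2)] For $w \notin L$ and every certificate, with probability at least $1-\varepsilon$, $V$ rejects within $t(n)$ steps and $r(n)$ tosses.
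\end{description}
It verifies $L$ with $r(n)$ coins and \emph{weak} error $\varepsilon$ if \textup{(V1)} holds without the time bound and:
\begin{description}
\item[(V2$'$)] For $w \notin L$ and every certificate, with probability at least $1-\varepsilon$, $V$ does not accept and makes at most $r(n)$ tosses.
\end{description}
\end{definition}
The first notion implies the second.
The constant-coin verifiers that we construct obey their coin bound on all runs.

\paragraph*{Multihead Automata}
A \emph{$k$-head automaton} $\mathcal{A}$ has a finite state set $Q$, an initial state, a different accepting state with no outgoing transitions, and transitions
\[
\theta = (p;\ a_1,\ldots,a_k;\ p';\ d_1,\ldots,d_k).
\]
The transition $\theta$ applies in state $p$ when head $i$ scans $a_i$ for all $i$.
It enters $p'$ and moves head $i$ by $d_i \in \set{-1,0,1}$.
The automaton is nondeterministic, and a transition may also carry an output symbol.
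A shortest accepting run repeats no configuration, so it has fewer than $|Q|N^k$ transitions.

We use the following classical results.
\begin{proposition}[Hartmanis~\cite{Har72}]\label{prop:hartmanis}
A language is in \nlog{} iff some multihead automaton accepts it.
\end{proposition}
The simulation of a log-space NTM by a multihead automaton keeps the work tape in head positions and proceeds step by step, with polynomial slowdown.
Hence it also preserves a one-way output.
Every run of the automaton outputs what some run of the NTM outputs, and the accepting runs of the two have the same outputs.

\begin{proposition}[Monien~\cite{Mon80}]\label{prop:monien}
For every $k \ge 2$, some language is accepted by a $k$-head automaton but by no $(k-1)$-head automaton.
\end{proposition}

\begin{proposition}[I-S theorem~\cite{Imm88,Sze88}]\label{prop:is}
For $s(n) \ge \log n$, the class $\nspace(s)$ is closed under complement.
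\end{proposition}

\section{A Step Counter That Survives the Loss of Its Parts}\label{sec:clock}

We first note that one head can count modulo a linear function of the input length.

\begin{lemma}\label{lem:counter}
Let $a \ge 1$ and $b \ge 0$ be constants.
A verifier can use its head and finite control as a counter modulo $aN+b$, with increment, zero test, and reset.
Starting from zero, $t$ increments take $O(t)$ steps. A reset takes $O(N)$ steps.
\end{lemma}
\begin{proof}
We represent a value $v < aN$ by placing the head on cell $v \bmod N$ and storing $\lfloor v/N \rfloor$ in the control.
The remaining $b$ values are stored in the control, with the head on $\vdash$.
An increment changes the control, moves the head right, or rewinds it from $\dashv$ to $\vdash$.
Rewinding happens at most once per $N$ increments.
\end{proof}

Fix constants $m \ge k \ge 1$ and a positive multiple $D$ of $m!$.
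We define
\[
\mu_j = jDN + 1 \quad (j \in [m]), \qquad T_{\min} = (DN)^k, \qquad T_{\max} = (mDN+1)^k.
\]
A \emph{tick} is a set $Z \subseteq [m]$ with $|Z| < k$.
Ticks form a finite alphabet that does not depend on the input.
\emph{Clock $j$ agrees} with a sequence of ticks $Z_1, \ldots, Z_T$ if, for all $t \in [T]$,
\[
j \in Z_t \iff \mu_j \text{ divides } t.
\]
By Lemma~\ref{lem:counter}, a verifier can check this for any one $j$ while reading the ticks.

\begin{example}
For illustration, take $k=2$ and the moduli $3,4,5,7$.
The truthful sequence begins
\[
\emptyset,\ \emptyset,\ \set{1},\ \set{2},\ \set{3},\ \set{1},\ \set{4},\ \set{2},\ \set{1},\ \set{3},\ \emptyset.
\]
At time $12$, clocks $1$ and $2$ both demand to be listed, which no tick allows.
The prover can go on by giving up clock $1$, but clocks $2$ and $3$ then collide at time $20$.
Whatever the prover does, at most one clock is left after time $35$.
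\end{example}

\begin{lemma}\label{lem:clock}
\begin{enumerate}
\item There is a sequence of $T_{\min}$ ticks with which all $m$ clocks agree.
\item At most $k-1$ clocks agree with any given sequence of $T_{\max}$ ticks.
\end{enumerate}
\end{lemma}
\begin{proof}
The moduli are pairwise coprime.
Indeed, suppose that a prime $p$ divides $\mu_i$ and $\mu_j$ with $i<j$.
Then $p$ divides $(j-i)DN$ but not $DN$.
So $p$ divides $j-i$, which divides $D$, a contradiction.

Let $K \subseteq [m]$ have $k$ elements.
By coprimality, the least positive integer divisible by all $\mu_j$ with $j \in K$ is $t_K = \prod_{j \in K}\mu_j$.
We have $T_{\min} < t_K \le T_{\max}$.

For (1), put $Z_t = \set{j : \mu_j \text{ divides } t}$.
If $t \le T_{\min}$, then $Z_t$ contains no such $K$, so it is a tick.
For (2), if all clocks in $K$ agreed, then $K \subseteq Z_{t_K}$, which contradicts $|Z_{t_K}| < k$.
\end{proof}

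The bound in (2) is independent of $m$.
This is what solves problems \textit{\textbf{(A)}} and \textit{\textbf{(B)}}.

\section{From \nlog{} to Constant-Coin Verifiers}\label{sec:main}

\subsection{Simulating Multihead Automata}

We ask for an accepting run once for every set of $k$ coin outcomes.
The outcomes in the set watch the heads, and all other outcomes serve as clocks.

\begin{theorem}\label{thm:main}
Let $L$ be accepted by a $k$-head automaton, and let $2^r \ge 2k$.
Then $L$ is verified with $r$ coins, time $O(N^k)$, and strong error $(2k-1)/2^r$.
Moreover, on every input and every certificate, the verifier halts within $O(N^k)$ steps with probability at least $1-(2k-1)/2^r$.
\end{theorem}
\begin{proof}
Let $\mathcal{A}$ be the automaton and $Q$ its state set.
We use the clocks of Section~\ref{sec:clock} with $m = 2^r$ and $D = |Q|\cdot m!$.
Then $T_{\min} \ge |Q|N^k$.
Let $J_1,\ldots,J_P$ list the $k$-element subsets of $[m]$, where $P = \binom{m}{k}$.

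\subparagraph*{First Step: The Verifier.}
A certificate symbol is a pair $(\theta, Z)$ of a transition of $\mathcal{A}$ and a tick.
The verifier tosses $r$ coins to choose an \emph{identity} $j \in [m]$, and it never tosses again.
It then performs $P$ \emph{phases}, one for each $J = J_1, \ldots, J_P$.

At the start of a phase, it rewinds its head, clears its counter, and sets a variable $q$ to the initial state of $\mathcal{A}$.
It processes a symbol $(\theta,Z)$ with $\theta = (p; a_1,\ldots,a_k; p'; d_1,\ldots,d_k)$ as follows:
\begin{enumerate}
\item If $p \ne q$, it rejects. Otherwise, it sets $q$ to $p'$.
\item If $j$ is the $i$-th smallest element of $J$, it acts as \emph{head $i$}. It rejects unless it scans $a_i$, and then it moves by $d_i$.
\item If $j \notin J$, it acts as \emph{clock $j$}. It increments its counter modulo $\mu_j$. It rejects unless either the counter is zero and $j \in Z$, or the counter is nonzero and $j \notin Z$.
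\item If $q$ is the accepting state, the phase ends.
\end{enumerate}
After the last phase, it accepts.
Since $m$, $P$, and $D$ are constants, its control is finite.
The current phase and the value of $q$ depend only on the certificate.
Hence all identities that are still running agree on them.

\subparagraph*{Second Step: Completeness.}
Let $w \in L$.
We take an accepting run with at most $T_{\min}$ transitions and pair its $t$-th transition with the tick $Z_t$ of Lemma~\ref{lem:clock}(1).
The certificate begins with $P$ copies of this sequence.
All checks succeed, so every identity accepts.

\subparagraph*{Third Step: Termination and Soundness.}
Fix any input $w$ and any certificate.
Let $S$ be the set of identities that do not reject while processing the first $P\,T_{\max}$ symbols.
We claim that if $|S| \ge 2k$, then every identity in $S$ accepts within these symbols, and $w \in L$.

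Suppose that $|S| \ge 2k$.
In every phase, at least $k$ members of $S$ lie outside $J$ and act as clocks.
By Lemma~\ref{lem:clock}(2), they cannot all agree with $T_{\max}$ ticks.
It follows by induction on $i$ that the $i$-th phase ends within the first $i\,T_{\max}$ symbols.
So every member of $S$ completes all phases and accepts.

Now consider a phase with $J \subseteq S$.
In this phase, each head of $\mathcal{A}$ is followed by an identity that does not reject.
By induction along the phase, each transition starts in the current state of $\mathcal{A}$ and reports the correct symbol under every head.
The transitions therefore form a run of $\mathcal{A}$ on $w$, and this run ends in the accepting state.
Thus $w \in L$, which proves the claim.

By the claim, all but at most $2k-1$ identities halt within $P\,T_{\max}$ symbols.
If $w \notin L$, then $|S| \le 2k-1$, so all but at most $2k-1$ identities reject within these symbols.
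By Lemma~\ref{lem:counter}, processing them takes $O(P\,T_{\max} + PN) = O(N^k)$ steps.
\end{proof}

\subsection{Matching Converses}

We next simulate verifiers, along the lines of~\cite{SY14}.
Part (2) will also be used in Section~\ref{sec:more}.

\begin{proposition}\label{prop:converse}
Let $V$ verify $L$ with $r(n)$ coins and weak error $\varepsilon < 1$.
\begin{enumerate}
\item If $r$ is constant, $1 \le k \le 2^r$, and $\varepsilon < k/2^r$, then a $k$-head automaton accepts $L$.
\item If $r$ is computable in log space, then an NTM accepts $L$ in space $O(\min\set{N,\ 2^{r(n)}\log N})$.
If $V$ satisfies \textup{(V1)} with a polynomial time bound, then this NTM can also be made to run in polynomial time.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), fix $k$ distinct strings in $\set{0,1}^r$.
The automaton runs $k$ copies of $V$.
The $i$-th copy uses head $i$, takes its coins from the $i$-th string, and blocks if it needs more.
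When every copy has accepted or is in a reading state, the automaton guesses one certificate symbol for all waiting copies.
It accepts when all copies have accepted.
If $w \in L$, it can guess the certificate of (V1).
Conversely, if it accepts, then $V$ accepts some certificate with probability at least $k/2^r > \varepsilon$, so $w \in L$.

For (2), the NTM maintains a set $X$ of configurations of $V$, initially the starting one.
While $X$ contains moving or tossing configurations, it replaces all of them by their successors.
When only reading configurations remain, it guesses one symbol and advances all of them.
It deletes accepting configurations, and it rejects if a rejecting configuration appears or if $|X| > 2^{r(n)}$.
It accepts when $X$ is empty.

If the NTM accepts, then every run of $V$ accepts on the guessed certificate, so $w \in L$.
If $w \in L$, the certificate of (V1) has at most $2^{r(n)}$ runs, all accepting, and the NTM accepts by guessing it.
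We store $X$ as a bit vector or as a list, whichever is shorter.
If all these runs have at most $t(n)$ steps, then $O(t(n)^2)$ updates of $X$ suffice, and we cut off longer computations.
\end{proof}

Propositions~\ref{prop:hartmanis} and~\ref{prop:converse} and Theorem~\ref{thm:main} answer question (i).

\begin{corollary}\label{cor:nlog}
For every $\varepsilon \in (0,1)$, the languages verified with a constant number of coins, polynomial time, and strong error $\varepsilon$ are exactly those in \nlog.
\end{corollary}

The error bound of Theorem~\ref{thm:main} is tight up to a factor of $(2k-1)/(k-1) \le 3$.

\begin{corollary}\label{cor:optimal}
For every $k \ge 2$, there is a language accepted by a $k$-head automaton such that every verifier for it with a constant number $r$ of coins and weak error $\varepsilon < 1$ has $\varepsilon \ge (k-1)/2^r$.
\end{corollary}
\begin{proof}
Take the language of Proposition~\ref{prop:monien}, and suppose that $\varepsilon < (k-1)/2^r$.
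Proposition~\ref{prop:converse}(1) then gives an automaton for it with $\min\set{k-1,\,2^r}$ heads, a contradiction.
\end{proof}

\subsection{Nested Oracles and Certified Answers}\label{sec:oracles}

A log-space \emph{nested-oracles} NTM may ask whether another such machine accepts or does not accept, up to a fixed nesting depth.
A verifier cannot imitate these calls directly, since it has nowhere to save its head position.
However, repeated use of the I-S theorem turns every such machine into an ordinary log-space NTM~\cite{Imm88,Uez24}.
These machines also recognize the language of every regular expression with backreferences and lookaheads~\cite{Uez24}.

For the next theorem, we give verifiers three halting states: \emph{yes}, \emph{no}, and \emph{invalid}.
The last one says only that the certificate is faulty.

\begin{theorem}\label{thm:verdict}
Let $L$ be accepted by a log-space nested-oracles NTM, and let $\varepsilon > 0$.
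There is a constant-coin verifier such that, for every input $w$:
\begin{enumerate}
\item on some certificate, every run answers correctly whether $w \in L$, in polynomial time;
\item on every certificate, with probability at least $1-\varepsilon$, it halts in polynomial time with the correct answer or with \emph{invalid}.
\end{enumerate}
\end{theorem}
\begin{proof}
The collapse of nested oracles gives $L \in \nlog$, and Proposition~\ref{prop:is} puts its complement in \nlog{} as well.
We apply Theorem~\ref{thm:main} to both languages, with error at most $\varepsilon$.
The first certificate symbol announces an answer, and we run the verifier for that answer on the rest.
If it accepts, we output the announced answer. If it rejects, we output \emph{invalid}.
Now (1) is completeness.
For (2), we use soundness when the announcement is wrong, and the last sentence of Theorem~\ref{thm:main} when it is right.
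\end{proof}

\section{From Coins to Work Space}\label{sec:more}

So far, the coins have selected one of finitely many roles.
With more coins, they can also select one bit of an encoded work tape.
We let a log-space machine describe the encoding, and we check that machine with heads and clocks.

\subsection{An Encoding Computable in Log Space}

We use the code of Justesen~\cite{Jus72}, and include the proof for our parameters.

\begin{lemma}\label{lem:code}
For every $b \ge 1$, there is an $\mathbb{F}_2$-linear map $E : \set{0,1}^b \to \set{0,1}^{B}$ with $B = O(b)$ such that $E(u)$ has at least $B/80$ ones for every $u \ne 0$.
The entries of its matrix are computable in space $O(\log(b+1))$.
\end{lemma}
\begin{proof}
Let $\ell \ge 5$ be least with $\ell\,2^{\ell-1} \ge b$, and let $F$ be the field with $2^\ell$ elements.
We pad $u$ with zeros and read it as a polynomial $f$ over $F$ of degree less than $2^{\ell-1}$.
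The word $E(u)$ lists the pairs $(f(\alpha), \alpha f(\alpha))$ for all $\alpha \in F$ in binary.
So $B = 2\ell\,2^\ell = O(b)$, and a matrix entry is obtained by arithmetic in $F$ in space $O(\ell)$.

If $u \ne 0$, then $f(\alpha) \ne 0$ for more than $2^{\ell-1}$ values of $\alpha$.
The corresponding pairs are distinct, because each of them determines $\alpha$.
Since the binary entropy of $1/20$ is below $0.29$, at most $2^{0.58\ell} \le 2^{\ell-2}$ words of length $2\ell$ have weight at most $\ell/10$.
Thus at least $2^{\ell-2}$ pairs have weight above $\ell/10$, and the total weight is at least $\ell\,2^\ell/40 = B/80$.
\end{proof}

\subsection{Simulating Space-bounded NTMs}

\begin{theorem}\label{thm:space}
Let $s$ be computable in log space with $2 \le s(n) = O(N)$, and let $\varepsilon > 0$.
Let $L$ be accepted by an NTM $M$ in space $O(s(n))$.
Then $L$ is verified with $O(\log s(n))$ coins and weak error $\varepsilon$.
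If $M$ also runs in polynomial time, then $L$ is verified with $O(\log s(n))$ coins, polynomial time, and strong error $\varepsilon$.
\end{theorem}
\begin{proof}
We may assume that $M$ has a read-only input tape and one work tape of exactly $s(n)$ cells.
We write the work tape, with a mark at its head, as a word of $b = O(s(n))$ bits, using a fixed number of bits per cell.
Let $E$ and $B$ be given by Lemma~\ref{lem:code}, and put $\lambda = \lceil \log B \rceil$.
Choose a constant $C$ such that $CN \ge 2^\lambda$ for all inputs.
We number the coordinates of $E(u)$ from $0$ and pad it with zeros to length $CN$.
We write $G(i,x)$ for coordinate $x$ of the encoding of the $i$-th unit vector.

\subparagraph*{First Step: Trackers.}
A \emph{tracker} keeps a counter modulo $CN$ by Lemma~\ref{lem:counter}, together with three bits $\mathit{flag}$, $\mathit{old}$, and $\mathit{new}$.
All are initially zero.
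It obeys the following instructions:
\begin{description}
\item[\texttt{toss}:] Set $\mathit{flag}$ by a coin.
\item[\texttt{skip}:] If $\mathit{flag} = 1$, increment the counter.
\item[$\texttt{add}(a,a')$:] If the counter is zero, add $a$ to $\mathit{old}$ and $a'$ to $\mathit{new}$ modulo $2$. In either case, then increment the counter.
\item[\texttt{test}:] Reject if $\mathit{old} \ne 0$. Otherwise, copy $\mathit{new}$ to $\mathit{old}$ and clear $\mathit{new}$.
\end{description}
We combine them into two sequences.

The sequence \textsc{Choose} consists, for $i = 0,\ldots,\lambda-1$, of one \texttt{toss} followed by $2^i$ copies of \texttt{skip}.
It uses $\lambda$ coins and leaves in the counter a uniformly random $x \in \set{0,\ldots,2^\lambda-1}$.

For $u,v \in \set{0,1}^b$, the sequence $\textsc{Feed}(u,v)$ has one block for each $i \in [b]$, followed by a single \texttt{test}.
Block $i$ consists of the instructions
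\[
\texttt{add}\bigl(u_i\,g_y,\ v_i\,g_y\bigr) \quad (y = 0,\ldots,CN-1), \qquad \text{where } g_y = G\bigl(i,\ (-y) \bmod CN\bigr).
\]
Suppose that the counter holds $x$ before a block.
Then it is zero exactly at the instruction with $y \equiv -x \pmod{CN}$, and it holds $x$ again after the block.
By linearity, $\textsc{Feed}(u,v)$ therefore adds $E(u)_x$ to $\mathit{old}$ and $E(v)_x$ to $\mathit{new}$ before its test.

\subparagraph*{Second Step: The Controller.}
The \emph{controller} is a log-space NTM that outputs instructions.
It stores the state and the input head position of $M$, but not the work tape.
It first outputs \textsc{Choose} and $\textsc{Feed}(0,v^0)$, where $v^0$ is the initial work tape.

In round $h = 1,2,\ldots$, it guesses a transition of $M$ that fits the stored state and the scanned input symbol.
It guesses words $u^h$ and $v^h$ cell by cell while outputting $\textsc{Feed}(u^h,v^h)$.
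During this pass, it checks with finite memory that the transition applies to the work tape $u^h$ and produces $v^h$, and it blocks otherwise.
It then updates the state and the input head position.
It accepts when the stored state is accepting.
Lemma~\ref{lem:code} shows that logarithmic space suffices.

The controller never checks that $u^h = v^{h-1}$. This is the task of the tracker.
If all earlier tests have passed, then at the test of round $h$ we have
\[
\mathit{old} = E(v^{h-1})_x \oplus E(u^h)_x = E(v^{h-1} \oplus u^h)_x .
\]
We obtain two facts:
\begin{description}
\item[(F1)] If $w \in L$, some accepting run of the controller passes all tests for every $x$. If $M$ runs in polynomial time, this run has polynomial length.
\item[(F2)] If $w \notin L$, every accepting run of the controller makes the tracker reject with probability at least $1/160$.
\end{description}
For (F1), the controller follows an accepting run of $M$.
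For (F2), we must have $u^h \ne v^{h-1}$ for some $h$, since otherwise $M$ accepts $w$.
So at least $B/80$ of the $2^\lambda < 2B$ values of $x$ lead to rejection.

By Proposition~\ref{prop:hartmanis} and the comment after it, we replace the controller by a $k$-head automaton $\mathcal{A}$ whose transitions output the instructions.
Facts (F1) and (F2) still hold, and every run of $\mathcal{A}$ outputs \texttt{toss} at most $\lambda$ times.

\subparagraph*{Third Step: The Verifier for Polynomial Time.}
Suppose that $M$ runs in polynomial time.
Choose integers $c,e \ge 1$ such that the run in (F1) has at most $cN^e$ transitions.
We may assume $\varepsilon < 1$.
We choose an integer $H$, a power of two $R$, and an integer $P$, in this order, so that
\[
\frac{1}{H} \le \frac{\varepsilon}{3}, \qquad
\frac{kH+e}{R} \le \frac{\varepsilon}{3}, \qquad
\Bigl(1-\frac{1}{160R}\Bigr)^{P} \le \frac{\varepsilon}{3}.
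\]
We use $m = R-1-kH \ge e$ clocks from Section~\ref{sec:clock}, with $e$ in place of $k$ and with $D = c\cdot m!$.
Then $T_{\min} \ge cN^e$.

As in Theorem~\ref{thm:main}, certificate symbols are pairs of a transition and a tick, and the verifier accepts after $P$ phases.
In each phase, it follows the state of $\mathcal{A}$, rejects on a mismatch, and ends the phase at the accepting state.
This time, it chooses a role afresh at the start of each phase by $\log R$ coins:
\begin{itemize}
\item With probability $1/R$, it is a tracker and obeys the outputs of the transitions.
\item For each $i \in [k]$, with probability $H/R$, it acts as head $i$.
\item For each $j \in [m]$, with probability $1/R$, it acts as clock $j$.
\end{itemize}
If $w \in L$, we use $P$ copies of the run in (F1), with the ticks of Lemma~\ref{lem:clock}(1).
Every run then accepts in polynomial time with at most $P(\log R + \lambda) = O(\log s(n))$ tosses.

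\subparagraph*{Fourth Step: Soundness.}
Let $w \notin L$ and fix a certificate.
Its division into phases does not depend on the coins.
We call a phase \emph{long} if it has at least $T_{\max}$ symbols.
We call it \emph{false} if some finite prefix of its transitions is not a run of $\mathcal{A}$ on $w$.
In a false phase, the first inapplicable transition is detected by every role or by one of the heads.
So, on entering a false phase, the verifier rejects in it with probability at least $H/R$, whatever happened before.
We bound three events.
\begin{enumerate}
\item \emph{The verifier enters the first long phase and is not a clock that rejects within its first $T_{\max}$ symbols.}
By Lemma~\ref{lem:clock}(2), at most $1 + kH + (e-1)$ of the $R$ outcomes allow this.
The probability is at most $\varepsilon/3$.
\item \emph{The verifier is a tracker in some false phase.}
The probability of entering the $i$-th false phase is at most $(1-H/R)^{i-1}$.
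So this event has probability at most $\sum_{i \ge 1}(1-H/R)^{i-1}/R = 1/H \le \varepsilon/3$.
\item \emph{The verifier completes all $P$ phases.}
A phase that ends in the accepting state is either false or an accepting run of $\mathcal{A}$.
In the second case, (F2) applies.
In both cases, the verifier rejects in it with probability at least $1/(160R)$, whatever happened before.
The probability of this event is therefore at most $\varepsilon/3$.
\end{enumerate}
Outside these events, the verifier rejects within $P\,T_{\max}$ symbols, and hence in polynomial time.
It is also a tracker only in phases that are not false, so it makes at most $P(\log R+\lambda)$ tosses.
This proves (V2).

Finally, if $M$ has no polynomial time bound, we take $e=1$, omit the ticks, and let the clock roles follow only the state of $\mathcal{A}$.
Completeness and the bounds for events 2 and 3 are unchanged, even when a phase is infinite.
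Outside these two events, the verifier does not accept and respects the coin bound.
This proves (V2$'$).
\end{proof}

We apply Theorem~\ref{thm:space} with polylogarithmic $s$ and with $s(n) = N$.
Proposition~\ref{prop:converse}(2) gives the converse inclusions.

\begin{corollary}\label{cor:table}
Fix $\varepsilon \in (0,1)$.
With polynomial time and strong error $\varepsilon$, verifiers with $O(\log\log n)$ coins capture $\ntisp(\poly,\polylog)$, and verifiers with $O(\log n)$ coins capture $\ntisp(\poly,n)$.
With weak error $\varepsilon$, they capture $\nspace(\polylog)$ and $\nspace(n)$, respectively.
\end{corollary}

In particular, SAT has a polynomial-time finite-state verifier with $O(\log n)$ coins.
The class $\nspace(n)$ consists of the context-sensitive languages~\cite{Kur64}.
By Proposition~\ref{prop:is}, the two weak-error classes are closed under complement.

\section{Future Work and Conclusion}\label{sec:conclusion}

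A constant number of coins lets a finite automaton verify all of \nlog{} with arbitrarily small error, even when running forever counts as an error.
This settles the problem left open in~\cite{SY14,Gez20,GS22}.
With the same step counter, we characterized polynomial-time verifiers with $O(\log\log n)$ and $O(\log n)$ coins.

Three points remain open.
First, the best strong error for $k$ heads and $r$ coins lies between $(k-1)/2^r$ and $(2k-1)/2^r$, and we do not know its exact value.
Second, our counter lasts for only polynomially many steps.
We have therefore not shown that all context-sensitive languages have verifiers with $O(\log n)$ coins and small \emph{strong} error.
Third, a false certificate can make the verifiers of Section~\ref{sec:more} exceed their coin budget with small probability.
We have not determined the power of $O(\log n)$ coins when the budget must hold on every run.

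\begin{thebibliography}{99}

\bibitem{Con93}
A.~Condon.
The complexity of the max word problem and the power of one-way interactive proof systems.
\emph{Computational Complexity}, 3, 1993.

\bibitem{DS92}
C.~Dwork and L.~Stockmeyer.
Finite state verifiers I: The power of interaction.
\emph{Journal of the ACM}, 39(4), 1992.

\bibitem{Gez20}
M.~U. Gezer.
Windable heads and recognizing NL with constant randomness.
In \emph{LATA}, 2020. arXiv:1912.01382.

\bibitem{Gez26}
M.~U. Gezer.
Constant-coin complete-information debates for P with arbitrarily small strong error.
arXiv:2609.24272, 2026.

\bibitem{GS22}
M.~U. Gezer and A.~C.~C. Say.
Constant-space, constant-randomness verifiers with arbitrarily small error.
\emph{Information and Computation}, 288, 2022.

\bibitem{GS23}
M.~U. Gezer and A.~C.~C. Say.
Finite state verifiers with both private and public coins.
In \emph{ICTCS}, 2023.

\bibitem{God31}
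K.~G\"odel.
\"Uber formal unentscheidbare S\"atze der Principia Mathematica und verwandter Systeme~I.
\emph{Monatshefte f\"ur Mathematik und Physik}, 38, 1931.

\bibitem{GRS00}
O.~Goldreich, D.~Ron, and M.~Sudan.
Chinese remaindering with errors.
\emph{IEEE Transactions on Information Theory}, 46(4), 2000.

\bibitem{Har72}
J.~Hartmanis.
On non-determinancy in simple computing devices.
\emph{Acta Informatica}, 1, 1972.

\bibitem{Imm88}
N.~Immerman.
Nondeterministic space is closed under complementation.
\emph{SIAM Journal on Computing}, 17(5), 1988.

\bibitem{Jus72}
J.~Justesen.
A class of constructive asymptotically good algebraic codes.
\emph{IEEE Transactions on Information Theory}, 18(5), 1972.

\bibitem{Kur64}
S.-Y. Kuroda.
Classes of languages and linear-bounded automata.
\emph{Information and Control}, 7(2), 1964.

\bibitem{Lip90}
R.~J. Lipton.
Efficient checking of computations.
In \emph{STACS}, 1990.

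\bibitem{Mon80}
B.~Monien.
Two-way multihead automata over a one-letter alphabet.
\emph{RAIRO Informatique Th\'eorique}, 14(1), 1980.

\bibitem{SY14}
A.~C.~C. Say and A.~Yakary{\i}lmaz.
Finite state verifiers with constant randomness.
\emph{Logical Methods in Computer Science}, 10(3), 2014. arXiv:1102.2719.

\bibitem{Sze88}
R.~Szelepcs\'enyi.
The method of forced enumeration for nondeterministic automata.
\emph{Acta Informatica}, 26, 1988.

\bibitem{Uez24}
Y.~Uezato.
Regular expressions with backreferences and lookaheads capture NLOG.
In \emph{ICALP}, 2024.

\end{thebibliography}

\end{document}
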